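\documentclass[aps,prl,reprint,amsmath,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsthm}
\newcommand\sect[1]{\medskip\noindent\textbf{\emph{#1.}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\vv}{{\rm v}}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Phase diagrams and finite-size laws of integrable virial models at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We classify the phase diagrams of the integrable virial models of An, Giglio and Landolfi at every expansion order. In the thermodynamic limit the shock lines form a forest. It is described by the temperatures of its $k$ critical points, counted with multiplicity, and by the $k-1$ temperatures at which neighboring lines merge. We prove that these temperatures can be assigned at will, provided no line merges above its own critical point, and that $m$ virial coefficients can realize them if and only if $m\ge 2k-1$. A sharp phase rule follows, covering multicritical points and critical end points. For $N$ particles we prove the Pearcey scaling proposed for these models and determine which higher scaling laws occur at each order. We also show that the area between a finite-size isotherm and its limit is $O(1/N)$ plus a term $(1-1/p)N^{-1}\ln N$ for each critical point of type $p$ on it. As an application, we find the orders needed to place the critical points of nuclear and quark matter.
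\end{abstract}

\maketitle

\sect{Introduction}
A basic question about an equation of state is which phase diagrams it can describe. The question becomes practical when a few coefficients must reproduce several transitions at once, as in dense nuclear and quark matter~\cite{SK}. Building on Refs.~\cite{Moro,BM}, An, Giglio and Landolfi~\cite{AGL} studied fluids whose potential energy per particle is a polynomial of degree $m$ in the particle density. They showed that the partition function of $N$ particles obeys a linear partial differential equation (PDE), and that phase transitions appear as shock waves in the thermodynamic limit (TL). They argued that the Universality Conjecture~\cite{Dub,DE} governs the critical region, and they fitted one model with two critical points to quantum chromodynamics (QCD). This leaves open how many shocks a model of order $m$ can carry, how they can be arranged, and which singularities can occur.

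Partial answers exist in related settings. Degenerate stationary points of virial equations of state were analyzed locally in Ref.~\cite{DNM}, but a stationary point need not be a stable phase. Generalized Curie--Weiss models can have sequences of transitions~\cite{EE}, and the phase diagram of the cubic mean-field Ising model has been classified~\cite{CD}. For black holes, points with many coexisting phases have been constructed at a cost of two couplings per additional phase~\cite{TWM,WM}. The Pearcey profile is established at generic shock formation for broad classes of viscous conservation laws~\cite{Ilin,CG,ACG,BCS,WYZ}, although the exact PDE of the virial models is not of that form. We know of no earlier classification of the phase diagrams at arbitrary order.

In this Letter we give such a classification. Our main result, Theorem~\ref{th:main}, is a necessary and sufficient condition for a phase diagram, with prescribed temperatures for all its vertices, to occur at order $m$. We then obtain the finite-size behavior near every point of every such diagram (Theorem~\ref{th:local}) and along whole isotherms (Theorem~\ref{th:area}).

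\sect{Virial statistical models}
We use the isothermal-isobaric ensemble of Ref.~\cite{AGL}, with $t=1/T>0$, $x=P/T>0$ and a fixed excluded volume $b>0$. The configurational entropy and the potential energy per particle are
\begin{equation}\label{eq:model}
 s(v)=\ln(v-b),\qquad \epsilon(v)=-\sum_{j=1}^m\frac{a_{j+1}}{j\,v^j}.
\end{equation}
A \emph{model of order $m$} is any real vector $a=(a_2,\dots,a_{m+1})$, with zero entries allowed. Its partition function is
\begin{gather}
 Z_N=e^{-Ng_N}=\int_b^\infty e^{-N\psi}\,dv,\nonumber\\
 \psi(t,x;v)=-s(v)+t\epsilon(v)+xv,
\end{gather}
and the mean volume per particle is $\vv_N=\langle v\rangle=\partial_xg_N$. In the TL these become $g=\min_v\psi$ and the Maxwell isotherm $\vv=\partial_xg$, which solves $\partial_t\vv=\epsilon'(\vv)\partial_x\vv$ away from its shocks.

A \emph{phase} at $(t,x)$ is a global minimizer of $\psi$. Since $\psi$ is analytic in $v$ and tends to $+\infty$ at both ends, there are finitely many phases and at least one. A phase has \emph{type} $p$ if $\psi-g$ has a zero of multiplicity $2p$ there. It is \emph{regular} if $p=1$ and \emph{critical} if $p\ge2$; ordinary critical points have $p=2$. The \emph{phase diagram} $\cD$ is the set of $(T,P)$ with several phases or with a critical one.

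Local stability is governed by the spinodal temperature $\Theta=-(v-b)^2\epsilon''$, through
\begin{equation}\label{eq:psi2}
 \psi''=\frac{1-\Theta(v)/T}{(v-b)^2}.
\end{equation}
In terms of the packing fraction $\eta=b/v\in(0,1)$,
\begin{equation}\label{eq:Theta}
 \Theta=\eta(1-\eta)^2q(\eta),\quad
 q=\sum_{j=1}^m\frac{(j+1)a_{j+1}}{b^j}\,\eta^{j-1}.
\end{equation}
Models of order $m$ thus correspond linearly and bijectively to polynomials $q$ of degree less than $m$.

Let $k$ be the total number of critical phases of a model, a phase of type $p$ being counted $p-1$ times. By Eq.~\eqref{eq:psi2}, such a phase is a strict local maximum of $\Theta$, of height $T$, and a zero of $\Theta'$ of multiplicity $2p-3$. Between two maxima there is a minimum, so $\Theta'$ has at least $2k-1$ zeros. The polynomial $d\Theta/d\eta$ has degree at most $m+1$ and vanishes at $\eta=1$. Hence $2k-1\le m$, that is,
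\begin{equation}\label{eq:bound}
 k\le K\equiv\lfloor(m+1)/2\rfloor .
\end{equation}

\sect{Shock lines at large $N$}
To decide global stability we write $D_f(v,u)=f(u)-f(v)-f'(v)(u-v)$ and define the \emph{binodal temperature}
\begin{equation}\label{eq:B}
 B(v)=\max_{b\le u\le\infty}R(v,u),\qquad R=\frac{D_\epsilon}{D_s}.
\end{equation}
To see that the maximum exists, write $R=-\mathcal E/\mathcal S$ with
\begin{equation}\label{eq:ES}
 \mathcal E=\frac{uD_\epsilon(v,u)}{(u-v)^2},\qquad
 \mathcal S=-\frac{uD_s(v,u)}{(u-v)^2}.
\end{equation}
Here $\mathcal E$ is a polynomial in $1/u$ and $1/v$, linear in $a$. The function $\mathcal S$ is positive and continuous for $b<u\le\infty$, and it diverges as $u\to b$, locally uniformly in $v$. So $R$ is jointly continuous in $(a,v,u)$ up to both ends in $u$, with
\[
 R(v,b)=0,\qquad R(v,v)=\Theta(v),
\]
and $R(v,\infty)=(v-b)\epsilon'(v)$. Therefore $B$ is jointly continuous in $(a,v)$, and $B\ge\max(0,\Theta)$.

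A volume $v$ is stationary for $\psi$ only at the pressure $P(T,v)=[T-R(v,\infty)]/(v-b)$. At that pressure,
\begin{equation}\label{eq:gap}
 \psi(u)-\psi(v)=|D_s(v,u)|\,[1-R(v,u)/T].
\end{equation}

\begin{lemma}\label{lem:B}
Let $T>0$. If $T<B(v)$, then $v$ is not a phase at any pressure. If $T>B(v)$, it is the only phase at $P(T,v)$, and it is regular. If $T=B(v)$, it is a phase at $P(T,v)$, and $(T,P)\in\cD$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:gap}, $v$ minimizes $\psi$ exactly when $T\ge B(v)$. In that case $P>0$, because $\psi$ is unbounded below for $x\le0$. If $T>B(v)$, the minimum is unique and $\Theta(v)<T$. If $T=B(v)$, let $u$ attain the maximum in Eq.~\eqref{eq:B}. Then $u\ne b$ because $T>0$, and $u\ne\infty$ because $P>0$. Either $u=v$ and $v$ is critical, or $u$ is a second phase.
\end{proof}

Thus $\pi(v)=\big(B(v),P(B(v),v)\big)$ maps $\{B>0\}$ continuously onto $\cD$, and the preimage of a point is its set of phases.

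\begin{proposition}\label{pr:forest}
The function $B$ tends to $0$ as $v\to b$ and as $v\to\infty$. Each of its local maxima of positive height is a critical phase. For $v<v'$ in $\{B>0\}$,
\begin{equation}\label{eq:glue}
 \pi(v)=\pi(v')\iff B(v)=B(v')=\min_{[v,v']}B .
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$. As $x\to\infty$, all phases tend to $b$, since they satisfy $x=s'-t\epsilon'$. As $x\to0$ they tend to $\infty$, since $g\to-\infty$ while $\psi$ stays bounded below on bounded sets of $v$. Near both ends $\Theta<T$, so for large and for small $x$ the phase is unique and regular. It moves continuously with $x$ and sweeps out a neighborhood of each end. There $B<T$ by Lemma~\ref{lem:B}, which proves the first claim.

If $v$ and $v'$ are phases at $x$ and $x'$, adding the two minimality inequalities gives $(x-x')(v-v')\le0$. A volume lying between two coexisting phases can therefore be a phase only at their pressure. It has $B=T$ if it is such a phase, and $B>T$ otherwise. This proves the forward implication in Eq.~\eqref{eq:glue}. It also shows that $B>T$ between consecutive coexisting phases, so none of them is a local maximum of $B$. By Lemma~\ref{lem:B}, a local maximum of positive height must then be critical.

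By Eq.~\eqref{eq:bound} there are finitely many critical phases. On each interval between them or beyond them, $B$ has no positive local maximum. It thus decreases strictly, possibly stays at zero, and then increases strictly, where some of these pieces may be absent. In particular, each positive level set of $B$ is finite.

Now suppose that the right side of Eq.~\eqref{eq:glue} holds with common value $T$, but that the two pressures differ. Every intermediate pressure has a phase in $(v,v')$. There $B\le T$ by Lemma~\ref{lem:B}, and hence $B=T$. The level set would be infinite, a contradiction.
\end{proof}

The sets $\{B\ge T\}$ are compact, so $\cD$ is homeomorphic to the positive part of the graph of $B$, glued along the horizontal chords that lie under it. This is the usual coding of a forest by a contour function~\cite{Aldous}. On cooling, shock lines are born at critical points and may merge, but they never split or terminate. This agrees with the description of monotone solutions of conservation laws by sticky particles~\cite{BG}.

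List the critical phases as $c_1\le\dots\le c_k$, repeating one of type $p$ exactly $p-1$ times, and put
\[
 T_i=B(c_i),\qquad \tau_j=\min_{[c_j,c_{j+1}]}B .
\]
We call $(T_1,\tau_1,T_2,\dots,\tau_{k-1},T_k)$ the \emph{signature} of the model; if $k=0$, then $\cD$ is empty. Clearly
\begin{equation}\label{eq:adm}
 T_i>0,\qquad 0\le\tau_j\le\min(T_j,T_{j+1}).
\end{equation}
By the piecewise monotonicity of $B$, the signature determines the forest, the order of its branches in pressure, the temperatures of its vertices and the types of all phases. There are four cases for each $j$.
\begin{itemize}
\item If $\tau_j=0$, the lines issuing from $c_j$ and $c_{j+1}$ do not meet.
\item If $0<\tau_j<\min(T_j,T_{j+1})$, they merge at temperature $\tau_j$, in a triple or higher multiple point.
\item If $\tau_j=\min(T_j,T_{j+1})$ and $T_j\ne T_{j+1}$, the colder critical phase coexists with another phase. This is a critical end point.
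\item If $T_j=\tau_j=T_{j+1}$, then $c_j=c_{j+1}$ is multicritical. Conversely, $c_j=c_{j+1}$ implies these equalities.
\end{itemize}

\sect{Realization of all phase diagrams}
Conditions~\eqref{eq:bound} and~\eqref{eq:adm} turn out to be the only restrictions.

\begin{theorem}\label{th:main}
Fix $b>0$ and $k\ge1$. A sequence $(T_1,\tau_1,\dots,\tau_{k-1},T_k)$ is the signature of a model of order $m$ if and only if it satisfies Eq.~\eqref{eq:adm} and $m\ge2k-1$.
\end{theorem}

At $m=2k-1$ there are as many coefficients as prescribed temperatures. The difficulty is that $\tau_j$ depends on $a$ through a global Maxwell construction, and that a maximum of the spinodal may be hidden inside the coexistence region of another transition. Two lemmas deal with this.

\begin{lemma}\label{lem:dec}
Consider a sequence of models of order $m$, numbers $M_\nu>0$ and volumes $d_\nu\to d\in(b,\infty)$. Suppose that $\Theta_\nu/M_\nu\to\Theta_*$, with $\Theta_*\le0$ and $\Theta_*(d)<0$. Then $B_\nu(d_\nu)=0$ for all large $\nu$.
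\end{lemma}

\begin{proof}
The limiting energy $\epsilon_*$ is convex, and $\epsilon_*''(d)>0$. Hence $\mathcal E_*(d,u)>0$ for every finite $u\ge b$, and also
$\mathcal E_*(d,\infty)=-\epsilon_*'(d)=\int_d^\infty\epsilon_*''\,dv>0$. By compactness of $[b,\infty]$ and linearity in $a$, we have $\mathcal E_\nu(d_\nu,\cdot)>0$ for large $\nu$. Thus $R_\nu(d_\nu,\cdot)\le0$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $c_1<\dots<c_n$ be all the local maxima of $\Theta$ of positive height. Suppose that each interval $(c_j,c_{j+1})$ contains a point $e_j$ with $B(e_j)<\min[\Theta(c_j),\Theta(c_{j+1})]$. Then the critical phases are exactly $c_1,\dots,c_n$.
\end{lemma}

\begin{proof}
Put $e_0=b$ and $e_n=\infty$, where $B\to0$. Since $B(c_i)\ge\Theta(c_i)$, the function $B$ has a positive local maximum in $(e_{i-1},e_i)$. By Proposition~\ref{pr:forest} this is a critical phase. Every critical phase is a positive local maximum of $\Theta$, and $c_i$ is the only one in this interval.
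\end{proof}

We also use two classical results. The first is the theorem of Davis and MacLane on critical values~\cite{Davis,EY}. For any real $y_1>y_2<y_3>\cdots$ of length $n$, there is a real polynomial of degree $n+1$ with $n$ distinct real critical points whose critical values, from left to right, are $y_1,\dots,y_n$. It is unique up to an increasing affine change of variable. The second is the Poincar\'e--Miranda theorem~\cite{Kulpa}. A continuous map $F$ from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $j$, $F_j\le0$ on the lower $j$th face and $F_j\ge0$ on the upper one.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity was shown above. For sufficiency we may take $m=2k-1$. Fix $T_1,\dots,T_k>0$.

\emph{Step 1: prescribing the spinodal.} For $\sigma=(\sigma_1,\dots,\sigma_{k-1})$ with $\sigma_j<\min(T_j,T_{j+1})$, take the polynomial in $\eta$ of degree $2k+1$ with critical values
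\[
 T_k,\ \sigma_{k-1},\ T_{k-1},\ \dots,\ \sigma_1,\ T_1,\ 0 .
\]
It has exactly one zero to the left of its first critical point. Place this zero at $\eta=0$ and the last critical point at $\eta=1$. The resulting polynomial $\Theta_\sigma$ is unique and has the form~\eqref{eq:Theta} with $\deg q=2k-2$, so it defines a model of order $m$. As a function of $v$, it has nondegenerate maxima $c_i$ of height $T_i$ and minima $d_j$ of height $\sigma_j$, with $c_1<d_1<c_2<\dots<c_k$. Moreover,
\begin{equation}\label{eq:sup}
 \max_{0\le\eta\le1}|\Theta_\sigma|=\max_{i,j}\,(T_i,|\sigma_j|).
\end{equation}

The polynomial and its critical points depend continuously on $\sigma$. Indeed, if $\sigma_\nu\to\sigma$ within the allowed range, then $\Theta_{\sigma_\nu}$ is bounded in a finite-dimensional space by Eq.~\eqref{eq:sup}. Along a subsequence it converges, together with its critical points. The limiting points carry the values prescribed by $\sigma$. They are distinct and differ from $\eta=0$, because consecutive values differ and $T_k>0$. By uniqueness the limit is $\Theta_\sigma$.

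\emph{Step 2: adjusting the binodal.} Assume first that $\tau_j<\min(T_j,T_{j+1})$ for all $j$. The functions
\[
 F_j(\sigma)=\min_{[c_j,c_{j+1}]}B_\sigma-\tau_j
\]
are continuous. Since $B_\sigma\ge\Theta_\sigma\ge\sigma_j$ on this interval, $F_j\ge0$ whenever $\sigma_j=\tau_j$.

Next, there is an $M>0$, independent of $\tau$, such that $B_\sigma(d_j)=0$ whenever $\sigma_j=-M$ and all $\sigma_l\ge-M$. Otherwise take counterexamples with $M\to\infty$ and $j$ fixed. By Eq.~\eqref{eq:sup}, a subsequence of $\Theta_\sigma/M$ converges to some $\Theta_*$, and $\Theta_*\le0$ because $\Theta_\sigma\le\max_iT_i$. Along a further subsequence, $d_j$ converges to a point where $\Theta_*=-1$. This point lies in $(b,\infty)$, as $\Theta_*$ vanishes at both ends. Lemma~\ref{lem:dec} now gives a contradiction.

Thus $F_j=-\tau_j\le0$ on the face $\sigma_j=-M$ of the box $\prod_j[-M,\tau_j]$. By the Poincar\'e--Miranda theorem, all $F_j$ vanish at some point of the box. There Lemma~\ref{lem:stab} applies, with $e_j$ a minimizer of $B_\sigma$ on $[c_j,c_{j+1}]$. The $c_i$ are therefore exactly the critical phases. They have type $2$ and temperatures $T_i$, so the signature is the required one.

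\emph{Step 3: degenerate diagrams.} For a general sequence obeying Eq.~\eqref{eq:adm}, apply Step~2 to $(1-1/\nu)\tau_j$. As $M$ does not depend on $\nu$, the models are bounded by Eq.~\eqref{eq:sup}. Pass to a subsequence along which they and all the $c_i$ converge. The limits, still denoted by $c_i$, lie in $(b,\infty)$ because $\Theta(c_i)=T_i>0$. By continuity,
\[
 B(c_i)=\Theta(c_i)=T_i,\qquad \min_{[c_j,c_{j+1}]}B=\tau_j .
\]
By Lemma~\ref{lem:B}, each $c_i$ is a critical phase. If $r$ of them coincide, then $2r-1$ zeros of $\Theta'$ have merged there, so the type satisfies $p-1\ge r$. The numbers $r$ add up to $k$, which saturates Eq.~\eqref{eq:bound}. Hence $p-1=r$ at each of these points, and there is no other critical phase.
\end{proof}

The diagrams with only ordinary critical points and triple points are ordered forests of plane binary trees. With $k$ leaves, their number is the Catalan number $\binom{2k}{k}/(k+1)$. All of them occur at order $2k-1$, and none occurs at a lower order. We also obtain a sharp phase rule.

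\begin{corollary}\label{cor:rule}
Some model of order $m$ has a point whose phases, in order of volume, have types $p_1,\dots,p_L$ if and only if
\begin{equation}\label{eq:rule}
 p_1+\dots+p_L\le K+1=\lfloor(m+3)/2\rfloor .
\end{equation}
\end{corollary}

\begin{proof}
Each of the $L-1$ gaps between the phases contains a local maximum of $B$, hence a critical phase. So $k\ge L-1+\sum_\ell(p_\ell-1)$, and Eq.~\eqref{eq:bound} gives Eq.~\eqref{eq:rule}. Conversely, set every $\tau_j$ equal to a common value $T$. For the $T_i$, take $L$ blocks of $p_\ell-1$ entries $T$, separated by single entries $2T$. Theorem~\ref{th:main} realizes this signature, and Eq.~\eqref{eq:glue} yields the required phases at temperature $T$.
\end{proof}

\sect{Universality near critical and multicritical points}
We turn to finite $N$. Fix a point $(t_*,x_*)$ with phases $v_1<\dots<v_L$, and write $\Delta t=t-t_*$ and $\Delta x=x-x_*$. For a phase $v_\ell$ of type $p$, define
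\begin{gather}
 \kappa=\frac{\partial_v^{2p}\psi(t_*,x_*;v_\ell)}{(2p-1)!},\qquad h=(\kappa N)^{-1/(2p)},\nonumber\\
 X=Nh\,[\Delta x+\epsilon'(v_\ell)\Delta t],\nonumber\\
 Y=-Nh^2\epsilon''(v_\ell)\Delta t,\nonumber\\
 \Pi_p(X,Y)=\int_{\mathbb R}e^{-r^{2p}/(2p)+Yr^2/2-Xr}\,dr .
\end{gather}
Its \emph{well} is $W_\ell=[v_\ell-\delta,v_\ell+\delta]$, with $\delta$ small and fixed. The next statement follows from Laplace's method, as used for Curie--Weiss models by Ellis and Newman~\cite{EN}.

\begin{theorem}\label{th:local}
Let $n\ge0$, and let $N\to\infty$ with $X$, $Y$, $\sqrt N\Delta t$ and $\sqrt N\Delta x$ bounded. Then, uniformly,
\begin{multline}\label{eq:well}
 \int_{W_\ell}(v-v_\ell)^ne^{-N\psi}dv=h^{n+1}e^{-N\psi(t,x;v_\ell)}\\
 \times\big[(-\partial_X)^n\Pi_p(X,Y)+O(h)\big].
\end{multline}
The complement of all the wells contributes an exponentially small amount to each moment.
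\end{theorem}

\begin{proof}
First, $Nh^2\Delta t$ is bounded. For $p=1$ it is $O(N^{-1/2})$, and so is $Y$. For $p\ge2$ it is a fixed multiple of $Y$, since Eq.~\eqref{eq:psi2} gives $\epsilon''(v_\ell)=-1/[t_*(v_\ell-b)^2]\ne0$. Taylor's formula at $v=v_\ell+hr$ then yields
\[
 N[\psi(v)-\psi(v_\ell)]=\frac{r^{2p}}{2p}-\frac{Yr^2}{2}+Xr+\rho,
\]
with $|\rho|\le Ch(|r|^{2p+1}+|r|^3)$. In the well $h|r|\le\delta$, so $|\rho|\le C\delta(r^{2p}+r^2)$. For small $\delta$, the inequality $|e^{-\rho}-1|\le|\rho|e^{|\rho|}$ bounds the error in the integrand by $h$ times a fixed integrable function of $r$. Extending the range of $r$ to $\mathbb R$ costs an exponentially small amount, which proves Eq.~\eqref{eq:well}.

Outside the wells, $\psi\ge g(t_*,x_*)+c$ for some $c>0$ and all $(t,x)$ near $(t_*,x_*)$. The last claim follows by applying this bound to $e^{-(N-1)\psi}$ and using the integrability of $v^ne^{-\psi}$.
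\end{proof}

At a point with a single critical phase $v_c$, boundedness of $X$ and $Y$ implies the other two assumptions. Hence
\begin{equation}\label{eq:univ}
 \vv_N=v_c+h\,U_p(X,Y)+O(h^2),
\end{equation}
where $U_p=-\partial_X\ln\Pi_p$. Likewise, the $n$th cumulant of $v$ is $h^n[(-\partial_X)^n\ln\Pi_p+O(h)]$ for $n\ge2$. Since $\partial_Y\Pi_p=\frac12\partial_X^2\Pi_p$, the profile solves the Burgers equation $\partial_YU+U\partial_XU=\frac12\partial_X^2U$.

For $p=2$, Eq.~\eqref{eq:univ} proves the formula proposed in Eq.~(17) of Ref.~\cite{AGL}, with one correction: the scale of $\Delta t$ is $N^{-1/2}$, rather than the printed $N^{-1/4}$. In general this scale is $N^{-1+1/p}$. By Corollary~\ref{cor:rule}, \emph{the profiles that occur at order $m$ are exactly $U_2,\dots,U_{K+1}$}.

At a point with several phases, Eq.~\eqref{eq:well} with $\Delta t=\Delta x=0$ gives each phase a weight proportional to $h\,\Pi_p(0,0)$ at leading order. Only the phases of largest type survive as $N\to\infty$. This extends the weights $(\psi'')^{-1/2}$ of Ref.~\cite{AGL} to critical end points.

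\sect{Finite-size law for whole isotherms}
Fix $t$, and let $p(x)$ be the largest type of a phase at $(t,x)$. For each fixed $x$, Eq.~\eqref{eq:well} gives
\begin{equation}\label{eq:gN}
 g_N-g=\frac{\ln N}{2p(x)N}+O(1/N).
\end{equation}
We now use this to measure the total rounding of an isotherm.

\begin{theorem}\label{th:area}
Let $J\subset(0,\infty)$ be a compact interval of values of $x$ whose end points do not belong to the phase diagram. Then
\begin{equation}\label{eq:area}
 \int_J|\vv_N-\vv|\,dx=\frac{A\ln N}{N}+O(1/N),
\end{equation}
where $A=\sum_{x\in J}[1-1/p(x)]$. The largest value of $A$ at order $m$ is $K/2$.
\end{theorem}

\begin{proof}
The isotherm meets $\cD$ in finitely many points, because the positive level sets of $B$ are finite. Away from them the minimum of $\psi$ is unique and nondegenerate, and Laplace's method gives $\vv_N-\vv=O(1/N)$ uniformly.

Let $x_*$ be one of these points, and let $I=(x_*,x_*+\delta')$ with $\delta'$ small. We claim that the negative part of $\vv_N-\vv$ has integral $O(1/N)$ over $I$. On $I$, the minimizer $\vv(x)$ lies in the well $W_1$ of the smallest phase $v_1$, and $\xi=v_1-\vv>0$. The other wells contribute positively to $\langle v-\vv\rangle$, and the complement of the wells is exponentially small. It suffices to prove the claim for $\bar v-\vv$, where $\bar v$ is the mean of $v$ conditioned on $W_1$.

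Let $p$ and $h$ refer to $v_1$. If $p=1$, then $\bar v-\vv=O(1/N)$ uniformly. So let $p\ge2$. The function $\psi''$ does not depend on $x$, and $\psi''(v_1+y)=y^{2p-2}\phi(y)$ with $\phi$ smooth and positive in the well. Thus $x-x_*$ is comparable to $\xi^{2p-1}$. The range $\xi\le h$ has length $O(h^{2p-1})$ in $x$. On it $X$ is bounded, and Eq.~\eqref{eq:well} gives $\bar v-\vv=O(h)$. Its contribution is therefore $O(h^{2p})=O(1/N)$.

For $\xi>h$ we compare the two sides of the minimum. For $u>0$ with $\vv\pm u\in W_1$,
\begin{align*}
 \frac{\psi''(\vv+u)}{\psi''(\vv-u)}
 &\le\frac{|u-\xi|}{u+\xi}\,e^{Cu}\\
 &\le\exp\Big[Cu-\frac{2\min(u,\xi)}{u+\xi}\Big],
\end{align*}
where $C>0$ bounds $2|\phi'/\phi|$. This is at most $1$ for $u\le u_0=\sqrt{\xi/C}$, provided $\xi\le1/C$. Reducing $\delta'$ ensures this, and also that $\vv\pm u_0\in W_1$. Integrating twice from $u=0$, where $\psi'(\vv)=0$, gives $\psi(\vv+u)\le\psi(\vv-u)$. Hence the region $|v-\vv|\le u_0$ makes a nonnegative contribution to $\bar v-\vv$.

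In the rest of the well, $|u|\ge u_0$ and
\[
 \psi(\vv+u)-\psi(\vv)\ge c\,u^2\!\int_0^1\!(1-z)(zu-\xi)^{2p-2}dz .
\]
The right side is at least $c'u^{2p}$, because $\int_0^1(1-z)(z-\theta)^{2p-2}dz$ has a positive minimum over real $\theta$. Also $Nu_0^{2p}\ge c''\sqrt N$, since $\xi>h$. The integral of $e^{-N[\psi-\psi(\vv)]}$ over the well is at least a constant times $N^{-1/2}$, as $\psi''$ is bounded there. So the rest of the well contributes $O(\sqrt N e^{-c'c''\sqrt N})$, and the claim follows.

Up to $O(1/N)$ we may now drop the absolute value on $I$ and integrate $\vv_N-\vv=\partial_x(g_N-g)$. By Eq.~\eqref{eq:gN}, the result is $\frac12[1-1/p(x_*)]N^{-1}\ln N+O(1/N)$. The mirror argument, with $v_L$ in place of $v_1$, gives the same amount to the left of $x_*$. This proves Eq.~\eqref{eq:area}.

Finally, $1-1/p\le(p-1)/2$ for every integer $p\ge1$, so $A\le K/2$ by Eq.~\eqref{eq:bound}. Equality holds on the isotherm $T$ of a model with $T_1=\dots=T_K=T$ and all $\tau_j=0$, which exists by Theorem~\ref{th:main}.
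\end{proof}

Transitions between regular phases thus cost only $O(1/N)$, however many phases take part, and a logarithm appears exactly on critical isotherms. For convex conservation laws with viscosity $\mu$, an $L^1$ error of order $\mu\ln(1/\mu)$ is known to hold and to be optimal~\cite{TT,Wang}. Equation~\eqref{eq:area} gives the exact coefficient for the virial models, whose flux need not be convex, at every singularity they allow.

\sect{Application: critical points in QCD}
The equation of state fitted in Ref.~\cite{AGL} has five coefficients $a_2,\dots,a_6$, which is $m=5$ in Eq.~\eqref{eq:model}. This family allows at most three critical points and four coexisting phases, and its critical profiles are $U_2$, $U_3$ and $U_4$. Two critical points require $m\ge3$. By Theorem~\ref{th:main}, order $3$ already reproduces the temperatures $20$~MeV and $100$~MeV chosen there for the nuclear and the quark-hadron critical points. The two lines can be kept apart, or made to merge at any temperature below $20$~MeV.

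Fits of this kind~\cite{SK,AGL} also prescribe the critical densities. Solving the local criticality conditions does not guarantee stable phases, but one extra coefficient always does.

\begin{proposition}\label{pr:fit}
Fix $b$, volumes $b<c_1<\dots<c_n$ and temperatures $T_i>0$. Some model of order $2n+1$ has exactly these critical phases, all of type $2$, with disjoint coexistence lines. For every $n\ge2$, there are such data that no model of order $2n$ realizes.
\end{proposition}

\begin{proof}
Put $\eta_i=b/c_i$. By Hermite interpolation, the conditions $\Theta(\eta_i)=T_i$ and $\Theta'(\eta_i)=0$ have a unique solution $q_0$ of degree less than $2n$. Take
\[
 q=q_0-M\prod_i(\eta-\eta_i)^2 .
\]
For large $M$, $\Theta$ is negative outside small fixed neighborhoods of the $\eta_i$, and $\Theta''<0$ inside them. By Lemma~\ref{lem:dec}, $B$ vanishes at a fixed point of each interval $(c_j,c_{j+1})$. Lemma~\ref{lem:stab} gives the first claim.

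At order $2n$ we must have $q=q_0$, so $\Theta=\sum_iT_iH_i$ with $H_i$ independent of the temperatures. Here
\[
 H_2=\eta(1-\eta)^2\lambda(\eta)\prod_{i\ne2}(\eta-\eta_i)^2,
\]
with $\lambda$ linear and $\lambda(\eta_2)>0$. The condition $H_2'(\eta_2)=0$ gives $\lambda(\eta_1)/\lambda(\eta_2)\to3$ as $\eta_1\to\eta_2$, so $H_2''(\eta_1)>0$ when these points are close. If $T_2$ is also much larger than the other $T_i$, then $c_1$ is a local minimum of $\Theta$ and cannot be a critical phase.
\end{proof}

For a given $b$, five coefficients are therefore the fewest that can place two critical points arbitrarily. The classification also shows a limitation of the whole family. By Proposition~\ref{pr:forest}, no coexistence line terminates on cooling. The low-temperature critical point proposed for dense QCD in Ref.~\cite{HTYB} is thus out of reach at every order, as long as the coefficients do not depend on temperature.

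\sect{Conclusions}
We have determined which shock diagrams the integrable virial models produce at each order, including the temperatures of all critical and multiple points. The same classification fixes the possible finite-size scaling laws and the largest logarithmic rounding of an isotherm. These statements concern the mean-field models~\eqref{eq:model} and do not include spatial fluctuations or surface terms.

Theorem~\ref{th:main} is an existence result. It reduces the construction of a model to $k-1$ equations on a box, but gives no closed formula for the coefficients. We have not decided whether they are unique when $m=2k-1$ and all merging temperatures are positive. It would also be useful to know which further diagrams appear when the coefficients depend on temperature or when several charges are conserved.

\end{document}
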